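\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ysm}{Y_{\mathrm{smooth}}}

\begin{document}

\title[Weak Approximation for Cubic Hypersurfaces]
{A Short Proof of Weak Approximation for Cubic Hypersurfaces of Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swarbrick Jones proved that the smooth locus of a geometrically integral,
non-conical cubic hypersurface of dimension at least $17$ over a number field
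satisfies weak approximation. We give a short proof which dispenses with the
sixteen-variable theory of Davenport and Pleasants. The analysis is reduced to
plain Weyl differencing, which is carried out in full, and the geometry to two
applications of one lemma of linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, and let $Y\subset\mathbb{P}^{n-1}_k$ be cut out by a
cubic form $C$. The smooth locus $\Ysm$ satisfies \emph{weak approximation} if
$\Ysm(k)$ is non-empty and is dense in $\prod_{\nu\in S}\Ysm(k_\nu)$ for every
finite set $S$ of places of $k$.

Rational points exist on $Y$ once $n\geq16$, by Davenport \cite{Dav} for
$k=\mathbb{Q}$ and by Pleasants \cite{Ple} in general. Over $\mathbb{Q}$,
Bonolis, Browning, Glas and Wang \cite{BBGW} have recently reached $n\geq10$.
For smooth $Y$, weak approximation was obtained by Skinner \cite{Sk} when
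$n\geq17$, and by Tian and Zhang \cite{TZ} when $n\geq12$ and $k$ is totally
imaginary. Our subject is the following theorem of Swarbrick Jones \cite{SJ},
which restricts neither the field nor the singular locus.

\begin{theorem}\label{main}
Let $n\geq19$, and let $Y\subset\mathbb{P}^{n-1}_k$ be a cubic hypersurface which
is geometrically integral and not a cone. Then weak approximation holds for
$\Ysm$.
\end{theorem}

The proof in \cite{SJ} is divided according to the $h$-invariant, the least
codimension of a subspace of $k^n$ on which $C$ vanishes. For $h\geq16$ it uses
the asymptotic formula of Pleasants, extended to ideals by an inspection of
\cite{Ple}. For $h\leq15$ there is a $3$-plane on $Y$, and hence a fibration in
quadrics, whose generic rank is found by a case analysis of determinants. Most
of the weight lies in the first half. Weyl differencing alone requires
$h\geq17$, which would give only $n\geq20$, and the last variable is won by the
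delicate sixteen-variable method.

We keep the division between the circle method and a fibration in quadrics, but
we win the last variable by linear algebra. When Weyl differencing fails,
Davenport's argument produces a linear space on $Y$. We observe that this space
is one dimension larger than the usual count guarantees, unless $Y$ has a
singular $k$-point, in which case $Y$ is rational. The lemma behind this
observation also shows at once that the generic quadric of the fibration is
non-singular. Thus both \cite{Ple} and the case analysis disappear, and the
analysis that remains is short enough to be given in full.

Apart from textbook facts, we quote only two classical theorems.
\begin{itemize}
\item (Hasse--Minkowski) A quadratic form over $k$ in at least five variables
which is isotropic at every infinite place is isotropic over $k$.
\item (Lewis \cite{Lew}) A cubic form in at least ten variables over a finite
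extension of $\mathbb{Q}_p$ has a non-trivial zero.
\end{itemize}

\medskip
\noindent\textbf{Attribution.}
Section \ref{sec1} is a smoothly weighted version of the method of Davenport
\cite{DavBook} and Birch \cite{Bir}. The treatment of number fields and of the
approximation conditions follows Skinner \cite{Sk}. Lemma \ref{shrink} is
Davenport's shrinking lemma, and the proof given is Bernert's \cite{Ber}. The
fibration in Section \ref{sec2} is that of \cite{SJ}, and the approximation
argument on it is standard (compare \cite[Proposition 3.9]{CSS}). Lemma
\ref{rank} and the space $T\cap K$ of Section \ref{sec3} go back to Davenport
\cite{Dav}. For their geometric form see Rydin Myerson \cite[\S1.4]{RM}, who uses
such subspaces to produce singularities, and \cite[\S3]{BBGW}. The contribution
of this note is the dichotomy of Lemma \ref{main3}, the use of Lemma \ref{rank}
on the fibration, and the resulting proof of Theorem \ref{main}. Our description
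of \cite{SJ} refers to its arXiv version.

\section{Structure of the Proof}\label{structure}

Throughout, $Y$ is geometrically integral and not a cone, and $n\geq10$. Let
$d=[k:\mathbb{Q}]$ and $N=nd$. We fix a $\ZZ$-basis of the ring of integers $\oo$
of $k$, and use it to identify $\oo$ with $\ZZ^d$, $\oo^n$ with $\ZZ^N$, and
$\prod_{\nu\mid\infty}k_\nu^n$ with $\RR^N$. We write $|\cdot|$ for the maximum
norm in these coordinates.

We may assume that $C$ has coefficients in $\oo$. Let $B$ be the symmetric
trilinear form with $B(\xx,\xx,\xx)=6C(\xx)$, which also has coefficients in
$\oo$. A non-zero vector $\xx$ gives a singular point of $Y$ exactly when
$B(\xx,\xx,\cdot)=0$. Since $Y$ is not a cone, $B(\xx,\cdot,\cdot)\neq0$ for every
non-zero $\xx$, over any extension of $k$. In place of the $h$-invariant we use
the counting function
\[
R(H)=\#\{(\xx,\yy)\in\oo^n\times\oo^n:\ |\xx|,|\yy|<H,\ B(\xx,\yy,\cdot)=0\}
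\qquad(H\geq1).
\]
The circle method succeeds when $R(H)$ is small.

\begin{lemma}\label{main1}
If $R(H)\ll H^{(2n-17)d}$, then weak approximation holds for $\Ysm$.
\end{lemma}

Two other classes of cubics can be treated geometrically.

\begin{lemma}\label{main2}
If $Y$ has a singular $k$-point, or contains a $3$-plane defined over $k$, then
weak approximation holds for $\Ysm$.
\end{lemma}

The third lemma links the first two.

\begin{lemma}\label{main3}
If $Y$ has no singular $k$-point and contains no $3$-plane defined over $k$, then
$R(H)\ll H^{(n+2)d}$.
\end{lemma}

Theorem \ref{main} follows, because $n+2\leq2n-17$ when $n\geq19$.

Before proving the lemmas we restate the goal. If $\sss$ gives a singular point
of $Y$ over some field, then
\begin{equation}\label{sing}
C(\lambda\sss+\uu)=\tfrac12\lambda B(\sss,\uu,\uu)+C(\uu).
\end{equation}
For $\uu$ with $B(\sss,\uu,\uu)\neq0$ this has a simple root $\lambda$, so $C$ has
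a non-singular zero over the same field. Now $Y(k_\nu)\neq\emptyset$ for every
$\nu$, by Lewis's theorem at the finite places and because the degree is odd at
the infinite ones. Hence $\Ysm(k_\nu)\neq\emptyset$ for every $\nu$, and we are
free to enlarge $S$. We assume that $S$ consists of the infinite places and of
all the places above some finite set of rational primes.

For each $\nu\in S$ we are then given a non-singular zero $\bxi_\nu\in k_\nu^n$ of
$C$ and an open neighbourhood $U_\nu\subset k_\nu^n$ of $\bxi_\nu$. We may take
$U_\nu$ to be stable under multiplication by $k_\nu^*$, with $\nabla C\neq0$ on
$U_\nu$. The goal is to find a zero of $C$ in $k^n$ which lies in every $U_\nu$.

\section{Proof of Lemma 1}\label{sec1}

Scale $\bxi_\nu$ to lie in $\oo_\nu^n$ for each finite $\nu\in S$. Choose a
positive integer $M$, composed of primes below $S$, such that
$\bxi_\nu+M\oo_\nu^n\subset U_\nu$ for these $\nu$. Then choose $\aaa\in\oo^n$
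congruent to each such $\bxi_\nu$ modulo $M$, and put
\[
f(\xx)=C(\aaa+M\xx).
\]
We regard $f$ as a polynomial map $\ZZ^N\to\ZZ^d$. At every finite place $\nu$ it
has the non-singular zero $(\bxi_\nu-\aaa)/M\in\oo_\nu^n$. Here, for
$\nu\notin S$, we let $\bxi_\nu$ be any non-singular zero of $C$ in $\oo_\nu^n$.

Scale the point $\bxi=(\bxi_\nu)_{\nu\mid\infty}\in\RR^N$ so that $|\bxi|<1/2$.
Let $w\geq0$ be a smooth function on $\RR^N$ with $w(\bxi)>0$, whose support is a
compact subset of $\{|\uu|<1/2\}\cap\prod_{\nu\mid\infty}U_\nu$. If $P$ is large,
$\xx\in\oo^n$ and $w(\xx/P)\neq0$, then $\aaa+M\xx$ lies in $U_\nu$ for all
$\nu\in S$. With $\TT=(\RR/\ZZ)^d$ and $e(t)=e^{2\pi it}$, put
\[
F(\alpha)=\sum_{\xx\in\ZZ^N}w(\xx/P)\,e(\alpha\cdot f(\xx)),\qquad
\mathcal{N}(P)=\int_\TT F(\alpha)\,d\alpha=\sum_{f(\xx)=0}w(\xx/P).
\]
It suffices to show that $\mathcal{N}(P)>0$ for arbitrarily large $P$.

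From now on $P$ and $H$ are powers of $2$ with $1\leq H\leq P$. Implied constants
may depend on $k$, the basis of $\oo$, and $C,M,\aaa,w$. We write $\|\cdot\|$ for
the distance to the nearest integer vector.

\begin{lemma}[Davenport]\label{shrink}
Let $\Lambda$ be a real symmetric $N\times N$ matrix, and for $Z,\delta>0$ let
$\mu(Z,\delta)$ be the number of $\yy\in\ZZ^N$ with $|\yy|<Z$ and
$\|\Lambda\yy\|<\delta$. If $Z\delta\leq1$ and $\ell$ is a positive integer, then
\[
\mu(Z,\delta)\ll_N\ell^N\mu(Z/\ell,\delta/\ell).
\]
\end{lemma}

\begin{proof}[Proof (Bernert)]
To each $\yy$ attach an integer vector $\mm$ nearest to $\Lambda\yy$. Cut the
range of $(\yy,\Lambda\yy-\mm)$ into $O_N(1)$ small boxes, and take differences
within a box. This gives
$\mu(Z,\delta)\ll_N\mu(\frac{Z}{2N},\frac{\delta}{2N})$. If $\yy,\yy'$ are counted
on the right, then the integer
\[
\yy\cdot\mm'-\yy'\cdot\mm=\yy\cdot(\mm'-\Lambda\yy')-\yy'\cdot(\mm-\Lambda\yy)
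\]
has absolute value less than $1$, so it is zero. The corresponding vectors
$(\yy,\mm)$ therefore span a totally isotropic subspace for the standard
symplectic form on $\RR^{2N}$. So they generate a group of rank at most $N$, and
lie in at most $\ell^N$ classes modulo $\ell$. If $(\yy,\mm)$ and $(\yy',\mm')$
lie in the same class, then $(\yy-\yy')/\ell$ is counted by
$\mu(Z/\ell,\delta/\ell)$.
\end{proof}

For $q\in\oo$, let $A_q$ be the integer $d\times d$ matrix such that
$(A_q\alpha)\cdot b=\alpha\cdot(qb)$ for all $\alpha\in\RR^d$ and $b\in\oo$. Its
determinant is the norm of $q$. Let $\mathbf{e}_1,\dots,\mathbf{e}_n$ be the
standard basis of $k^n$, and fix $c\geq1$ such that
$|M^3B(\xx,\yy,\mathbf{e}_i)|\leq c|\xx||\yy|$ for all $\xx,\yy,i$. Define
\[
\mathfrak{M}(H)=\{\alpha\in\TT:\ \|A_q\alpha\|<H^2P^{-3}
\text{ for some $q\in\oo$ with }0<|q|\leq cH^2\}.
\]

\begin{lemma}\label{weyl}
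Under the hypothesis of Lemma \ref{main1}, we have $F(\alpha)\ll P^NH^{-17d/4}$
for all $\alpha\notin\mathfrak{M}(H)$.
\end{lemma}

\begin{proof}
Lift $\alpha$ to $\RR^d$, and define $L(\xx,\yy)\in\RR^N$ by
$L(\xx,\yy)\cdot\zz=\alpha\cdot M^3B(\xx,\yy,\zz)$. When one argument of $L$ is
fixed, it is given by a symmetric matrix in the other. The second difference of
$f(\zz)$ with steps $\xx,\yy$ is $M^3B(\xx,\yy,\zz)$ plus a term independent of
$\zz$. Squaring twice and using Cauchy's inequality, we get
\[
|F(\alpha)|^4\ll P^N\sum_{|\xx|,|\yy|<P}
\Big|\sum_{\zz}w_{\xx,\yy}(\zz/P)\,e(L(\xx,\yy)\cdot\zz)\Big|,
\]
where $w_{\xx,\yy}$ is the product of $w$ and three of its translates. The
derivatives of $w_{\xx,\yy}$ are bounded uniformly in $\xx,\yy$. We sum by parts
$N+1$ times in a coordinate in which $L(\xx,\yy)$ is furthest from an integer.
Together with the trivial bound, this shows that the inner sum is
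\[
\ll P^N(1+P\|L(\xx,\yy)\|)^{-N-1}.
\]

Fix $\xx$, and cut $(\RR/\ZZ)^N$ into half-open cubes of side $1/P$. Sort the
$\yy$ by the signs of their coordinates and by the cube containing $L(\xx,\yy)$.
The difference $\yy'$ of two vectors in one class satisfies $|\yy'|<P$ and
$\|L(\xx,\yy')\|<1/P$. Since $\sum_{\mm\in\ZZ^N}(1+|\mm|)^{-N-1}$ converges, it
follows that
\[
|F(\alpha)|^4\ll P^{2N}\,\#\{|\xx|,|\yy|<P:\ \|L(\xx,\yy)\|<1/P\}.
\]
Apply Lemma \ref{shrink} with $\ell=P/H$, first to $\yy$ with
$(Z,\delta)=(P,1/P)$, and then to $\xx$ with $(Z,\delta)=(P,H/P^2)$. This gives
\[
|F(\alpha)|^4\ll P^{4N}H^{-2N}\,\#\{|\xx|,|\yy|<H:\ \|L(\xx,\yy)\|<H^2P^{-3}\}.
\]
The $i$th block of $d$ coordinates of $L(\xx,\yy)$ is $A_q\alpha$, where
$q=M^3B(\xx,\yy,\mathbf{e}_i)$. As $\alpha\notin\mathfrak{M}(H)$, these $q$ all
vanish for each pair counted. So there are at most $R(H)\ll H^{2N-17d}$ such
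pairs.
\end{proof}

For $q\neq0$ the endomorphism $A_q$ of $\TT$ is surjective, so it preserves
measure. There are $O(H^{2d})$ values of $q$ in the definition of
$\mathfrak{M}(H)$, which therefore has measure $O(H^{4d}P^{-3d})$. Apply Lemma
\ref{weyl} on the sets $\mathfrak{M}(2H')\setminus\mathfrak{M}(H')$ for
$H'=H,2H,\dots,P/2$, and on $\TT\setminus\mathfrak{M}(P)$. Since $17/4>4$, we
obtain
\begin{equation}\label{minor}
\int_{\TT\setminus\mathfrak{M}(H)}|F|\ll P^{N-3d}H^{-d/4}.
\end{equation}
Taking $H=1$, and using $F\ll P^N$ on $\mathfrak{M}(1)$, we also have
\begin{equation}\label{total}
\int_\TT|F|\ll P^{N-3d}.
\end{equation}

These bounds lose no factor $P^{\varepsilon}$, so only boundedly many major arcs
are needed. Fix a positive integer $D$. Let $\mathfrak{N}(D)$ be the union of the
boxes $\{\gamma+\beta P^{-3}:|\beta|\leq D\}$ over all $\gamma\in\TT$ with
$D\gamma=0$. These boxes are disjoint for large $P$. For $|\xx|<P$ we have
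$P^{-3}f(\xx)=M^3C(\xx/P)+O(1/P)$. Splitting $\xx$ into classes modulo $D$ thus
produces Riemann sums, and
$P^{-N}F(\gamma+\beta P^{-3})\to G(\gamma)I(\beta)$ as $P\to\infty$, where
\[
G(\gamma)=D^{-N}\sum_{\xx\bmod D}e(\gamma\cdot f(\xx)),\qquad
I(\beta)=\int_{\RR^N}w(\uu)\,e(\beta\cdot M^3C(\uu))\,d\uu.
\]
Note that $G(\gamma)$ depends only on $\gamma$. By bounded convergence,
\begin{equation}\label{major}
\lim_{P\to\infty}P^{3d-N}\int_{\mathfrak{N}(D)}F
=\sum_{D\gamma=0}G(\gamma)\int_{|\beta|\leq D}I(\beta)\,d\beta,
\end{equation}
and the same holds with $F,G,I$ replaced by their absolute values.

The map $M^3C:\RR^N\to\RR^d$ is a submersion on the support of $w$. It therefore
pushes $w(\uu)\,d\uu$ forward to a measure with a smooth, compactly supported
density $\rho$, and $\rho(0)>0$ because $C(\bxi)=0$ and $w(\bxi)>0$. The function
$I$ is the Fourier transform of $\rho$. So it is integrable, and
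$\int_{\RR^d}I=\rho(0)$.

Since $I$ is continuous and $I(0)>0$, the bound \eqref{total} and the absolute
form of \eqref{major} show that $\sum_{D\gamma=0}|G(\gamma)|$ is bounded
independently of $D$. Thus
$\mathfrak{S}=\sum_{\gamma\in(\mathbb{Q}/\ZZ)^d}G(\gamma)$ converges absolutely.
By the Chinese remainder theorem, $G(\gamma+\gamma')=G(\gamma)G(\gamma')$ when
$\gamma,\gamma'$ have coprime orders. So $\mathfrak{S}$ is the absolutely
convergent product over all primes $p$ of
\[
\lim_{j\to\infty}\sum_{p^j\gamma=0}G(\gamma)
=\lim_{j\to\infty}p^{j(d-N)}\,\#\{\xx\bmod p^j:\ f(\xx)\equiv0\bmod p^j\}.
\]
The map $f$ has a zero in $\ZZ_p^N=\prod_{\nu\mid p}\oo_\nu^n$ at which its
Jacobian has rank $d$. Hence each factor is positive by Hensel's lemma, and
$\mathfrak{S}>0$.

Finally, fix $H$. Only finitely many matrices $A_q$ occur in $\mathfrak{M}(H)$.
Inverting them, we see that $\mathfrak{M}(H)\subset\mathfrak{N}(j!)$ for all $P$,
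once $j$ is large in terms of $H$. Combine \eqref{minor} with \eqref{major} for
$D=j!$, and let first $P$, then $j$, and then $H$ tend to infinity. We obtain
\[
\lim_{P\to\infty}P^{3d-N}\mathcal{N}(P)=\mathfrak{S}\rho(0)>0,
\]
which proves Lemma \ref{main1}.

\section{Proof of Lemma 2}\label{sec2}

This section and the next both rest on the following lemma. Closed subsets of
$\mathbb{A}^n_k$ are given their reduced structure.

\begin{lemma}\label{rank}
Let $Q_\xx$ be a quadratic form whose coefficients are polynomials over $k$ in
$\xx\in\mathbb{A}^n$. Suppose that its rank is at most $r$ on a closed subset
$X\subset\mathbb{A}^n_k$, and is exactly $r$ at the point $\xx\in X(k)$. Then for
every $\uu$ in the Zariski tangent space of $X$ at $\xx$, the directional
derivative $\partial_\uu Q_\xx$ vanishes on the radical of $Q_\xx$.
\end{lemma}

\begin{proof}
Let $\zz$ lie in the radical, and let $\zz_1,\dots,\zz_r$ be a basis of a
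complement to the radical. The Gram determinant of the family on
$\zz_1,\dots,\zz_r,\zz$ is a polynomial $g$ vanishing on $X$, so
$\partial_\uu g(\xx)=0$. At $\xx$ the last row and column of the Gram matrix are
zero. Hence $\partial_\uu g(\xx)$ equals $(\partial_\uu Q_\xx)(\zz)$ times the Gram
determinant of $Q_\xx$ on $\zz_1,\dots,\zz_r$, and the latter is non-zero.
\end{proof}

We turn to Lemma \ref{main2}. Since $Y$ is geometrically integral, the implicit
function theorem allows us to move each $\bxi_\nu$, within $U_\nu$, into any given
non-empty Zariski open subset of $Y$.

If $Y$ has a singular $k$-point, then by \eqref{sing} projection from that point
identifies a non-empty open subset of $Y$ with an open subset of
$\mathbb{P}^{n-2}_k$. Weak approximation follows from that for projective space.

Suppose then that $Y$ has no singular $k$-point, and that $C$ vanishes on a
$4$-dimensional subspace $W\subset k^n$. For each $\yy$,
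\[
Q_\yy(\xx,t)=t^{-1}C(\xx+t\yy)
\]
is a quadratic form in the five variables $(\xx,t)\in W\oplus k$. Its derivative
with respect to $\yy$ in the direction $\uu$ is
\begin{equation}\label{deriv}
(\partial_\uu Q_\yy)(\xx,t)=\nabla C(\xx+t\yy)\cdot\uu.
\end{equation}
Choose $\yy\in k^n\setminus W$ at which $Q_\yy$ has its generic rank. Suppose that
its radical contains a non-zero vector $(\xx,t)$. Then $\xx+t\yy\neq0$, while
$\nabla C(\xx+t\yy)=0$ by \eqref{deriv} and Lemma \ref{rank} with
$X=\mathbb{A}^n_k$. This gives a singular $k$-point, a contradiction. So the
determinant $\Delta(\yy)$ of $Q_\yy$ is non-zero at this $\yy$.

The polynomial $\Delta$ is homogeneous, and it does not vanish identically on
$Y$. Indeed, the non-singular form $Q_\yy$ has a zero $(\xx',1)$ over
$\overline{k}$, so that $C(\yy+\xx')=0$. The identity
$Q_{\yy+\xx'}(\xx,t)=Q_\yy(\xx+t\xx',t)$ gives
$\Delta(\yy+\xx')=\Delta(\yy)\neq0$. We may therefore assume that
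$\Delta(\bxi_\nu)\neq0$ for all $\nu\in S$.

Now $(\mathbf{0},1)$ is a zero of the non-singular form $Q_{\bxi_\nu}$. Choose a
new $\yy\in k^n$ close to $\bxi_\nu$ for every $\nu\in S$. Then $Q_\yy$ is
non-singular, and by the implicit function theorem it has a zero
$(\xx_\nu,t_\nu)$ over $k_\nu$ with $\xx_\nu+t_\nu\yy\in U_\nu$. As $S$ contains
the infinite places, $Q_\yy$ is isotropic over $k$ by the Hasse--Minkowski
theorem. The smooth quadric $Q_\yy=0$ is therefore $k$-rational, and has a
$k$-point $(\xx:t)$ as close as we wish to all the points $(\xx_\nu:t_\nu)$. Then
$\xx+t\yy$ is a zero of $C$ lying in every $U_\nu$, and Lemma \ref{main2} follows.

\section{Proof of Lemma 3}\label{sec3}

This time we apply Lemma \ref{rank} to the family $Q_\xx(\yy)=B(\xx,\yy,\yy)$, for
which $\partial_\uu Q_\xx=Q_\uu$. For $0\leq r\leq n$, let $X_r$ be the Zariski
closure of the set of $\xx\in k^n$ at which $Q_\xx$ has rank exactly $r$. We claim
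that
\begin{equation}\label{dim}
\dim X_r\leq r+2.
\end{equation}

We may assume that $X_r$ is non-empty. By its definition, a component of largest
dimension contains a point $\xx\in k^n$ of rank $r$. Let $T\subset k^n$ be the
Zariski tangent space of $X_r$ at $\xx$, and let
$K=\{\yy\in k^n:B(\xx,\yy,\cdot)=0\}$ be the radical of $Q_\xx$. Thus
$\dim T\geq\dim X_r$ and $\dim K=n-r$. Lemma \ref{rank} and polarisation give
$B(T,K,K)=0$. Put $W=T\cap K$. By the symmetry of $B$, both $B(W,W,T)$ and
$B(W,W,K)$ vanish, so
\begin{equation}\label{key}
B(W,W,T+K)=0.
\end{equation}
In particular $C$ vanishes on $W$, and $\dim W\leq3$ because $Y$ contains no
$3$-plane over $k$. If $W\neq0$, then $T+K\neq k^n$, since otherwise \eqref{key}
would give a singular $k$-point. Hence, whether or not $W=0$,
\[
\dim T+\dim K=\dim(T+K)+\dim W\leq n+2.
\]
This proves \eqref{dim}.

A fixed affine variety of dimension $m$ has $O(H^{md})$ points $\xx\in\oo^n$ with
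$|\xx|<H$. This follows by induction on $m$: outside a proper closed subset of
each component, some choice of at most $m$ coordinates determines the point up to
$O(1)$ possibilities. For linear subspaces of dimension $m$ the bound is uniform,
since $m$ suitable coordinates determine the point. Sorting the pairs
$(\xx,\yy)$ counted by $R(H)$ according to the rank of $Q_\xx$, we conclude that
\[
R(H)\ll\sum_{r=0}^nH^{(r+2)d}H^{(n-r)d}\ll H^{(n+2)d}.
\]
This proves Lemma \ref{main3}, and with it Theorem \ref{main}.

\end{document}
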